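# A sharp De Giorgi–Moser theory in infinite dimensions, and the Harnack problems of Bass and Gordina

Claude

*Autonomous unpublished manuscript*

**Abstract.** On the infinite torus with weights $a_1\le a_2\le\cdots$, Moser's Harnack inequality holds for all uniformly elliptic operators with measurable coefficients if and only if $\sum (na_n)^{-1/2}<\infty$. De Giorgi's continuity theorem has a different threshold, at doubly exponential growth of $a_n$. We also construct a process of the form "Laplacian plus drift" on Hilbert space that satisfies the Harnack inequality in every norm ball. Finally, we show that no choice of distance gives such an inequality for the Ornstein–Uhlenbeck process.

## 1. Introduction

### What was known

Bass and Gordina [BG] asked whether the Harnack theory of Moser and Krylov–Safonov extends to infinite dimensions. They showed that the inequality fails in norm balls for Brownian motion and for Ornstein–Uhlenbeck processes. Their positive result concerns finitely many vector fields. They posed three problems.

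1. Can one allow infinitely many vector fields?
2. Does any infinite-dimensional process of the form Laplacian plus drift satisfy a Harnack inequality?
3. Does the Ornstein–Uhlenbeck process satisfy one for some other distance?

The main positive results elsewhere concern compact spaces. For the constant-coefficient operator $\sum a_n\partial_n^2$ on the infinite torus, studied by Berg [Ber] and Bendikov, the Harnack inequality holds exactly when $a_n/n\to\infty$ [Ben].

Bendikov and Saloff-Coste [BS1, BS2] treated more general diffusions and derived Harnack inequalities from hypotheses on the heat kernel. Hou and Saloff-Coste [HS] proved local boundedness of weak solutions from ultracontractivity and an off-diagonal bound. They proved continuity assuming that the heat kernel is continuous. Wang's dimension-free inequality [W] is of a different type, comparing $(P_tf)^p$ with $P_t(f^p)$.

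Thus sufficient conditions were available. To my knowledge, neither threshold below was known, and Problems 2 and 3 were open.

### Measurable coefficients

Let $\mathbb T^\infty=(\mathbb R/2\pi\mathbb Z)^{\mathbb N}$, with Haar probability measure $|\cdot|$. Fix $0<a_1\le a_2\le\cdots$ and put $Du=(\sqrt{a_n}\,\partial_nu)_{n\ge1}$.

Let $H^1$ be the completion of the smooth cylinder functions under $\|u\|_2+\|Du\|_2$. For open $U$, let $H_0^1(U)$ be the closure of those supported in $U$. We write $u\in H^1_{\rm loc}(U)$ if $\eta u\in H^1$ for every smooth cylinder function $\eta$ supported in $U$.

A *coefficient field* is a weakly measurable map $A$ from $\mathbb T^\infty$ to the symmetric operators on $\ell^2$, with $\Lambda^{-1}I\le A\le\Lambda I$ for some $\Lambda$. A *solution* in $U$ is a function $u\in H^1_{\rm loc}(U)$ such that
$$\mathcal E(u,\phi):=\int\langle ADu,D\phi\rangle\,dx=0$$
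for all $\phi\in H^1$ compactly supported in $U$. Subsolutions and supersolutions are defined as usual.

**Theorem A.** Consider the condition
$$\sum_{n\ge1}\frac1{\sqrt{n\,a_n}}<\infty.\tag{H}$$

(i) Assume (H). Let $U$ be open and connected, and let $V\Subset U$ be open and nonempty. Every nonnegative solution in $U$ satisfies
$$\operatorname{ess\,sup}_Vu\le C\operatorname{ess\,inf}_Vu,$$
where $C$ depends only on $(a_n),\Lambda,U,V$.

(ii) Assume (H) fails. For every $\varepsilon>0$ there are a norm-continuous coefficient field with $\|A-I\|\le\varepsilon$ and a nonnegative solution in $\{|x_1|<1\}$ that is essentially unbounded on $\{|x_1|<1/2\}$.

For $a_n=n\log^\beta(n+1)$, the Laplacian satisfies the Harnack inequality when $\beta>0$, but Moser's theorem requires $\beta>2$. So in infinite dimensions the inequality is unstable under arbitrarily small continuous perturbations. By contrast, its scale-invariant version is stable [BM].

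Part (i) gives a large class of operators as requested in Problem 1. It covers $\sum_{j\ge1} X_j^2$ whenever the fields $X_j=\langle\sigma_j,D\rangle$ are divergence-free and $\sum\sigma_j\otimes\sigma_j$ is a coefficient field. A noncommuting example is $X_j=j(2+\cos x_{j+1})\partial_j$.

**Theorem B.** Assume (H).

(i) If $n^{-1}\log\log a_n\to\infty$, then every solution, for every coefficient field, has a continuous version.

(ii) If $\limsup n^{-1}\log\log a_n<\infty$, then some coefficient field has a bounded solution with no continuous version.

For $a_n=n^2$ or $a_n=e^n$, therefore, Moser's theorem is true and De Giorgi's is false. Sequences covered by neither case, and nondivergence-form operators, are not treated here.

### Hilbert space

Let $H=\ell^2(\mathbb N;\mathbb R^2)$, and let $H^\circ$ be the set of vectors that are not finitely supported. For $x\in H^\circ$ put
$$R_n=\Big(\sum_{i\ge n}|x_i|^2\Big)^{1/2},\qquad w_n=x_n/R_n .$$
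Each $w_n$ lies in the unit disc $\mathbb D$. With $w=(\xi,\eta)$ and $N=(n+1)^p$, define
$$\psi_n=(1-|w|^2)\big[N\cos(N^3\eta)+N^2\cos(N\xi)\big],\qquad v_n=(-\partial_\eta\psi_n,\partial_\xi\psi_n),$$
$$b_i(x)=\frac{v_i(w_i)}{R_i}-\Big(\sum_{n\le i}\frac2{R_n^2}+\sum_{n<i}\frac{\langle v_n(w_n),w_n\rangle}{R_{n+1}^2}\Big)x_i .$$

**Theorem C.** Let $p$ be a sufficiently large integer. There is a strong Markov process $X$ on $H^\circ$, with norm-continuous paths and infinite lifetime, which from every starting point solves
$$dX_i=\sqrt2\,dB_i+b_i(X)\,dt\qquad(i\ge1)$$
with independent planar Brownian motions $B_i$. For $t>0$ the law of $X_t$ has full support in $H$.

For every $o\in H$ and $0<\varrho'<\varrho$ there is a constant $C$ such that every nonnegative harmonic function $h$ in $B(o,\varrho)$ satisfies
$$h(x)\le Ch(y)\qquad\text{for all }x,y\in B(o,\varrho')\cap H^\circ .$$

Here *harmonic* means that $h$ is Borel and $h(x)=\mathbb E_xh(X_{\tau_G})$ for $x\in G$, whenever $G$ is relatively open in $H^\circ$ and lies in a smaller concentric ball. As usual, $\tau_G$ is the exit time. The process is specified by the system (12) below. Uniqueness for the coordinate equations alone is not claimed. Theorem C answers Problem 2 affirmatively.

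Now consider the Ornstein–Uhlenbeck process of [BG, §3] on $\ell^2$:
$$dX_n=dB_n-a_nX_n\,dt,\qquad\sum1/a_n<\infty .$$
Let $\mu$ be its invariant measure. A pair of Borel sets $K\subset G$ is a *Harnack pair* if there is a constant $C$ with $\sup_Kh\le C\inf_Kh$ for every bounded continuous $h\ge0$ such that $h(X_{t\wedge\tau_G})$ is a martingale from every starting point.

**Theorem D.** Let $d$ be any metric on $\ell^2$ with Borel balls, the value $\infty$ being allowed. There is at most one point $x$ with both of the following properties.

- Every ball $B_d(x,r)$ has positive $\mu$-measure.
- For every sufficiently small $R$, some pair $B_d(x,r)\subset B_d(x,R)$ is a Harnack pair.

The first property only excludes degenerate balls. The process leaves a $\mu$-null ball instantly, and for separable $d$ the property holds at $\mu$-almost every point. Theorem D thus answers Problem 3 negatively.

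Throughout, $C$ and $c$ are positive constants that may change from line to line.

## 2. Proof of Theorem A(i)

We freely use the chain rule, the weak maximum principle, and the usual rules for convex functions of sub- and supersolutions. Their proofs do not involve the dimension. The same is true of the following two estimates, in which $\eta$ is a cutoff and $C=C(\Lambda)$.

For a subsolution $u$, testing with $\eta^2(u-\ell)_+$ gives
$$\|D(\eta(u-\ell)_+)\|_2\le C\|(u-\ell)_+D\eta\|_2.\tag{1}$$
For a supersolution $u\ge0$, put $w=-\log(u+\varepsilon)$. Testing the supersolution $v=\min(u+\varepsilon,e^{-\ell})$ with $\eta^2/v$ gives
$$\|\eta D(w-\ell)_+\|_2\le C\|1_{\{w>\ell\}}D\eta\|_2.\tag{2}$$

Put $n_j=\#\{n:a_n<4^j\}$. Since $\sqrt{n_j}\asymp\sum_{n\le n_j}n^{-1/2}$, exchanging the sums gives
$$\sum_{j\in\mathbb Z}2^{-j}\sqrt{n_j}\asymp\sum_n(na_n)^{-1/2}.\tag{3}$$

**Lemma 1.** Under (H) there is a positive, nonincreasing, integrable function $\omega$ on $(0,\infty)$ such that $\|f\|_2\le\omega(s)\|Df\|_2$ whenever $f\in H^1$ and $|\{f\ne0\}|\le e^{-s}$.

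*Proof.* Write $\operatorname{Ent}(F)=\int F\log(F/\int F)$. The uniform probability on an interval of length $l$ satisfies $\operatorname{Ent}(f^2)\le2(l/\pi)^2\int f'^2$ [BGL, §5.7]. Cutting the circle into $k$ equal arcs, we get
$$\operatorname{Ent}(f^2)\le8k^{-2}\int f'^2+\log k\int f^2 .$$
Use $k=\lceil R/\sqrt{a_n}\rceil$ on the $n$th circle and tensorize:
$$\operatorname{Ent}(f^2)\le8R^{-2}\|Df\|_2^2+S(R)\|f\|_2^2,\qquad S(R)=\sum_n\log\lceil R/\sqrt{a_n}\rceil.\tag{4}$$

By Jensen's inequality, the left side is at least $s\|f\|_2^2$. So we may take
$$\omega(s)=\inf_{R:\,S(R)<s}\sqrt8\,R^{-1}(s-S(R))^{-1/2}.$$
Since $S(2^{j+1})-S(2^j)\le n_{j+1}\log2$, we have
$$\int_{S(2^j)}^{S(2^{j+1})}\omega\le C2^{-j}\sqrt{n_{j+1}}.$$
Sum over $j$ and use (3). ∎

Fix $x^0$, an integer $d\ge1$ and $0<\gamma<\pi/10$. For $r\le10$ let
$$Q_r=\{x:|x_i-x_i^0|<r\gamma\text{ for }i\le d\}.$$
There are cutoffs between $Q_r$ and $Q_{r+\delta}$ with $|D\eta|\le C/\delta$. By tensorization, each $Q_r$ satisfies the Dirichlet and Neumann Poincaré inequalities. Constants may now depend on $d$ and $\gamma$.

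The next lemma is De Giorgi's iteration. Compare its use with logarithmic Sobolev gains in [KRSS].

**Lemma 2.** If $r<r'$ and $u$ is a subsolution in $Q_{r'}$, then $\operatorname{ess\,sup}_{Q_r}u\le C\|u_+\|_{L^2(Q_{r'})}$.

*Proof.* Put $\delta_k=C_0\omega(k_0+k)$ for $k\ge0$. Here $C_0$ is a large constant, and $k_0$ is then chosen so that $\sum\delta_k\le r'-r$. Define
$$r_k=r'-\sum_{i<k}\delta_i,\qquad\ell_k=2-2^{1-k},\qquad Y_k=\|(u-\ell_k)_+\|_{L^2(Q_{r_k})}.$$
By homogeneity it suffices to show that $Y_0\le e^{-k_0/2}$ implies $u\le2$ on $Q_r$.

Suppose $Y_k\le4^{-k}e^{-k_0/2}$. Then
$$|Q_{r_k}\cap\{u>\ell_{k+1}\}|\le4^kY_k^2\le e^{-k_0-k}.$$
Lemma 1 and (1) give $Y_{k+1}\le C\omega(k_0+k)\delta_k^{-1}Y_k\le Y_k/4$. By induction $Y_k\to0$. ∎

**Lemma 3.** Let $r<r'$ and $\theta>0$. If $u\ge0$ is a supersolution in $Q_{r'}$ and $|Q_r\cap\{u\ge1\}|\ge\theta$, then $u\ge c(r,r',\theta)>0$ a.e. on $Q_r$.

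*Proof.* The function $(-\log(u+\varepsilon))_+$ is a subsolution and vanishes on a subset of $Q_r$ of measure at least $\theta$. By (2) and the Poincaré inequality, its $L^2$ norm on an intermediate box is bounded independently of $u$ and $\varepsilon$. Apply Lemma 2 and let $\varepsilon\to0$. ∎

*Proof of Theorem A(i).* By compactness and chaining, it suffices to take $V=Q_1$ and $U=Q_{10}$. Let $M$ be a median of $u$ on $Q_2$. Lemma 3 gives $u\ge cM$ on $Q_2$. By Lemma 2, it remains to prove
$$\|u\|_{L^2(Q_2)}\le CM.\tag{5}$$
We use balayage and duality in place of the John–Nirenberg lemma.

Let $\mathcal H=H_0^1(Q_9)$. Choose cutoffs $0\le\eta_j\le1$ equal to $1$ on $Q_j$ and supported in $Q_{j+1}$. Let $v$ minimize the energy among the elements of $\mathcal H$ with $v\ge\eta_5u$. Then $\nu(\phi)=\mathcal E(v,\phi)$ is a positive functional on $\mathcal H$.

The function $\min(u,v)$ is admissible, so $\mathcal E(v,(v-u)_+)\le0$. Also $\mathcal E(u,(v-u)_+)=0$. Hence $v\le u$, and so $v=u$ on $Q_5$. It follows that $\nu$ vanishes on functions supported in $Q_5$.

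If $\phi=0$ on $Q_6$, then $|v+t\phi|$ is admissible for every real $t$, so again $\nu(\phi)=0$. With $\zeta=\eta_6-\eta_4\ge0$, we therefore have $\nu(\phi)=\nu(\zeta\phi)$ for all $\phi\in\mathcal H$.

For $0\le f\in L^2(Q_2)$, let $g_f\in\mathcal H$ solve $\mathcal E(g_f,\phi)=\int f\phi$ for all $\phi\in\mathcal H$. Then $g_f\ge0$, $\|g_f\|_2\le C\|f\|_2$, and
$$\int uf=\int vf=\nu(\zeta g_f).\tag{6}$$
The function $g_f$ is a solution in $Q_9\setminus\overline{Q_2}$. Lemma 2, applied in translates of $Q_1$, gives $g_f\le C\|f\|_2$ on the support of $\zeta$. Thus (6) yields
$$\|u\|_{L^2(Q_2)}\le C\nu(\zeta).$$

Now take $E=Q_2\cap\{u\le M\}$ and $g=g_{1_E}$. We have
$$\tfrac12|Q_2|\le|E|=\mathcal E(g,\eta_4)\le C\mathcal E(g,g)^{1/2}=C\Big(\int_Eg\Big)^{1/2}.$$
Since also $\|g\|_2\le C$, the Cauchy–Schwarz inequality shows that $g\ge c$ on a subset of $E$ of measure at least $c$. Lemma 3 then gives $g\ge c$ on $Q_7$. By (6),
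$$c\,\nu(\zeta)\le\int_Eu\le M .$$
This proves (5). ∎

## 3. Proof of Theorem A(ii)

The counterexample is an unbounded corrector, in the sense of periodic homogenization. Write $x=(x_1,y)$. For a continuous $\ell^2$-valued function $b(y)=(b_i)_{i\ge2}$, let $\chi_b(y)\in H^1$ be the mean-zero solution of
$$\int\langle D\chi_b+b,D\phi\rangle\,dy=0\qquad\text{for all }\phi(y)\in H^1.$$
It exists, and depends continuously on $b$, by the Poincaré inequality.

**Claim.** If (H) fails, some $\chi_b$ is essentially unbounded.

Suppose not. The closed graph theorem then gives $\|\chi_b\|_\infty\le C\|b\|_\infty$.

Work on the torus with coordinates $y_2,\dots,y_N$ and Lebesgue measure. Let $q_s$ be the heat kernel of $\partial^2$ on the circle, and put
$$p_s(y)=\prod_{i=2}^Nq_{a_is}(y_i),\qquad F=\int_0^\infty Dp_s\,ds .$$
The integral converges in $L^1$. For smooth $b$ on this torus, integration by parts gives $\chi_b(0)=-\int\langle F,b\rangle$. Hence $\|F\|_{L^1}\le C$ uniformly in $N$.

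The function $q_s$ is even and decreases on $[0,\pi]$. There is therefore no cancellation in time: $|F_i|=\int_0^\infty|D_ip_s|\,ds$. Moreover, for $s\le1$,
$$\int|q_s'|=2(q_s(0)-q_s(\pi))=\frac2\pi\sum_{k\in2\mathbb Z+1}e^{-k^2s}\ge cs^{-1/2}.$$

For $j\ge0$ let
$$E_j=\{2^{-j-1}<|y_2|\le2^{-j}\},\qquad I_j=\{3\le i\le N:a_i<4^j\}.$$
If $4^{-j-1}\le s\le4^{-j}$, the Gaussian lower bound on $q$ shows that $q_{a_2s}$ gives mass at least $c$ to the range of $y_2$ in $E_j$. Consequently, for $i\in I_j$,
$$\int_{E_j}|F_i|\ge c\int_{4^{-j-1}}^{4^{-j}}\sqrt{a_i}\,(a_is)^{-1/2}\,ds\ge c2^{-j}.$$

The sets $E_j$ are disjoint, and $\sum_{i\in I_j}|F_i|\le\sqrt{\#I_j}\,|F|$. Hence
$$\sum_{j\ge0}2^{-j}\sqrt{\#I_j}\le C\|F\|_{L^1}\le C.$$
Letting $N\to\infty$ and using (3), we obtain (H). This proves the claim.

Take such a $b$, scaled so that $\|b\|_\infty\le\min(\varepsilon,1/2)$, and set
$$A=\begin{pmatrix}1&b^{T}\\ b&I\end{pmatrix},\qquad u=\frac{x_1}{\sqrt{a_1}}+\chi_b(y).$$
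Then $ADu=(1+\langle b,D\chi_b\rangle,\ b+D\chi_b)$. The first component does not depend on $x_1$, and the second is divergence-free in $y$. So $u$ is a solution in $\{|x_1|<\pi\}$.

Solve the Dirichlet problem in $\{|x_1|<1\}$ with data $|u|$. Since $|u|$ is a subsolution, the resulting solution dominates $|u|$. It is therefore nonnegative and essentially unbounded on $\{|x_1|<1/2\}$. ∎

## 4. Proof of Theorem B

### (i) Continuity

We prove an oscillation estimate that deteriorates only exponentially with the number of active variables.

Fix $x^0$, $n\ge2$ and $r>0$. Lift the first $n$ variables to $\mathbb R^n$ by setting $x_i=x_i^0+r\sqrt{a_i}\,\xi_i$. The equation keeps its form and its ellipticity constant, with gradient
$$D'=\big(\nabla_\xi,\ (r\sqrt{a_i}\,\partial_i)_{i>n}\big).$$
Let $Z_\rho=\{|\xi|<\rho\}$, with the remaining variables unrestricted. Assume that
$$r^2a_i\ge n\,e^{2(i-n)}\qquad(i>n).\tag{7}$$

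**Lemma 4.** There is $C_1=C_1(\Lambda)\ge1$ with the following property. If $u\ge0$ is a supersolution in $Z_3$ and $u\ge1$ on at least half of $Z_2$, then $u\ge e^{-C_1n}$ a.e. on $Z_1$.

*Proof.* All measures in this proof are normalized. The entropy–energy inequality on the sphere $S^{n+1}$ [BGL, §6.8] states that, for $\|f\|_2=1$,
$$\operatorname{Ent}(f^2)\le\frac{n+1}2\log\Big(1+\frac4{n(n+1)}\|\nabla f\|_2^2\Big).$$
The projection from $S^{n+1}$ to $\mathbb R^n$ is 1-Lipschitz and carries the uniform measure to the uniform measure on the unit ball. Use $\log x\le2\tau+e^{-2\tau}x-1$, and tensorize with (4) in the remaining variables, taking $R=\sqrt n\,e^\tau$. By (7), those variables contribute $S(R)\le\tau^2$. So for $1\le\rho\le2$ and $\tau\ge0$, we have on $Z_\rho$
$$\operatorname{Ent}(f^2)\le\frac8ne^{-2\tau}\|D'f\|_2^2+\big((n+1)\tau+\tau^2\big)\|f\|_2^2 .$$

Suppose $\{f\ne0\}$ has relative measure at most $e^{-s}$. Take $\tau=0$ if $s\le n$, and $\tau=\frac14\sqrt{s/n}$ otherwise. Jensen's inequality gives
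$$\|f\|_2\le C(ns)^{-1/2}e^{-\frac14\sqrt{s/n}}\|D'f\|_2.\tag{8}$$
No boundary condition is needed here.

Put $w=-\log(u+\varepsilon)$, $\rho_1=2$ and $\ell_1=0$. For $k\ge1$ let $\rho_{k+1}=\rho_k-\delta_k$ and $\ell_{k+1}=\ell_k+h_k$, where
$$\delta_k=\frac{e^{-\frac18\sqrt{k/n}}}{128\,n},\qquad h_k=C_0\sqrt{n/k}\;e^{-\frac1{20}\sqrt{k/n}}.$$
Comparison with integrals gives $\sum\delta_k\le1$ and $\sum h_k\le40C_0n$. The volume ratio of consecutive cylinders is at most $e^{1/128}$.

Let $\mu_k$ be the relative measure of $\{w>\ell_k\}$ in $Z_{\rho_k}$, so that $\mu_1\le1/2$. If $\mu_k\le2^{-k}$, this set has relative measure at most $e^{-k/2}$ in $Z_{\rho_{k+1}}$. Apply (8) there to $(w-\ell_k)_+$, and then use (2):
$$h_k^2\mu_{k+1}\le\frac C{nk}\,e^{-\frac12\sqrt{k/(2n)}}\,\delta_k^{-2}\mu_k\le\frac{C}{C_0^2}\,h_k^2\mu_k .$$
For large $C_0=C_0(\Lambda)$ this gives $\mu_{k+1}\le\mu_k/2$. Hence $w\le40C_0n$ on $Z_1$. Let $\varepsilon\to0$. ∎

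Let $u$ be a solution near $x^0$. By Lemma 2 it is bounded on a box around $x^0$. Choose $r_0$, independently of large $n$, so that $Z_3$ projects into this box whenever $r\le r_0$. If (7) holds, Lemma 4 gives, for essential oscillations,
$$\operatorname{osc}_{Z_1}u\le\big(1-\tfrac12e^{-C_1n}\big)\operatorname{osc}_{Z_3}u .$$

Put $J=\lceil e^{2C_1n}\rceil$. Since $\log a_i\ge e^{3C_1i}$ for all large $i$, condition (7) holds for every $r\ge3^{-J}r_0$ once $n$ is large. Iterating over $J$ scales, the essential oscillation of $u$ at $x^0$ is at most $C(1-\frac12e^{-C_1n})^J$. This tends to $0$ as $n\to\infty$. Since $x^0$ was arbitrary, $u$ has a continuous version. ∎

### (ii) Discontinuity

We find an irregular boundary point of a Lipschitz domain, then flatten the boundary and reflect.

Normalize $a_1=1$, and fix $C_2$ with $\log a_n\le e^{C_2n}$ for all $n$. The terms in (H) decrease, so $a_n\ge n$ eventually. Hence $\sum1/a_n<\infty$.

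Write $x=(t,y)$ with coordinates in $(-\pi,\pi]$, and put
$$\rho(y)=\Big(\sum_{n\ge2}y_n^2/a_n\Big)^{1/2}.$$
Then $\rho$ is continuous, belongs to $H^1$, and satisfies $|D\rho|\le1$. Let $X_s=(T_s,Y_s)$ be the diffusion generated by $\sum a_n\partial_n^2$, started at $0$. We claim that, for a deterministic $c>0$, almost surely
$$\rho(Y_s)\ge c\sqrt{s\log\log(1/s)}\qquad\text{for all small }s>0.\tag{9}$$

This is an argument of Dvoretzky–Erdős type. For large $k$, let $j=\lfloor(\log k)/(4C_2)\rfloor$ and $s_0=2^{-k-1}$. Then $a_{2j+3}\le e^{C\sqrt k}$. By Doob's inequality, the probability that one of the coordinates $2,\dots,2j+3$ reaches $\pm\pi$ before time $2s_0$ is summable in $k$.

Outside that event, $\rho(Y_s)\ge|\beta_s|$ for $s\le2s_0$, where $\beta$ is a standard Brownian motion in $\mathbb R^{2j+2}$. The Newtonian hitting formula gives
$$\mathbb P\Big(\inf_{s\ge s_0}|\beta_s|^2\le2\theta js_0\Big)\le\mathbb E\Big(\frac{2\theta js_0}{|\beta_{s_0}|^2}\Big)^j=\frac{(\theta j)^j}{j!}\le(e\theta)^j .$$
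For small fixed $\theta$ this is summable in $k$. The Borel–Cantelli lemma proves (9).

Put $\varphi=\min(K\rho,1/2)$ and $W=\{0<t+\varphi(y)<1\}$. For large $K$, (9) and the law of the iterated logarithm for $T$ show that
$$\sigma=\inf\{s>0:X_s\notin W\}$$
is positive almost surely. Let $P$ be the probability that $X_\sigma$ lies on the upper boundary of $W$. Then $P>0$. Indeed, for small $s$ the event $\{s<\sigma,\ T_s>0\}$ has positive probability, and afterwards $T$ reaches $1$ before $0$ with positive probability.

For $x\in W$, let $h(x)$ be the probability of exiting through the upper boundary. This is the weak solution for $A=I$ with $h-(t+\varphi)\in H_0^1(W)$ [FOT, §§4.3, 4.6]. By the Markov property,
$$\mathbb E_0[h(X_s);\,s<\sigma]\to P\qquad(s\to0).$$
The law of $X_s$ is absolutely continuous, because $\sum e^{-a_ns}<\infty$. Hence $\operatorname{ess\,sup}_{O\cap W}h\ge P$ for every neighbourhood $O$ of $0$.

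The shear $(t,y)\mapsto(t-\varphi(y),y)$ is a homeomorphism that fixes $0$ and preserves both the measure and $H^1$. By the chain rule, $u(t,y)=h(t-\varphi(y),y)$ is a solution in $\{0<t<1\}$ for the coefficient field
$$A^+=(\mathsf M\mathsf M^T)^{-1},\qquad\mathsf M=\begin{pmatrix}1&0\\-D\varphi&I\end{pmatrix}.$$
Also $u-t\in H_0^1(\{0<t<1\})$.

Extend $u$ oddly in $t$. For $t<0$ use the field $\mathsf JA^+\mathsf J$, where $\mathsf J=\operatorname{diag}(-1,1,1,\dots)$. Even test functions contribute zero by symmetry, and odd ones restrict to elements of $H_0^1(\{0<t<1\})$. So $u$ is a bounded solution in $\{|t|<1\}$. Its essential oscillation on every neighbourhood of $0$ is at least $2P$. ∎

## 5. Proof of Theorem C

In the coordinates $(|x|,w_1,w_2,\dots)$, Hilbert balls become relatively compact in a larger space. The drift is chosen so that $w_n$ reaches equilibrium in a time of order $n^{-2}$. Similar stick-breaking coordinates appear in [FW]. The acceleration of diffusion by incompressible stirring is the theme of [CKRZ]; we need an explicit version with drifts of polynomial size.

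### 5.1 Stirring the disc

Let $\lambda$ be normalized area on $\mathbb D$, and put $\zeta=1-|w|^2$. View $\overline{\mathbb D}$ as the image of $S^3\subset\mathbb R^2\times\mathbb R^2$ under $(w,w')\mapsto w$. The uniform measure projects to $\lambda$, and the spherical Laplacian projects to
$$\mathcal J=\operatorname{div}\big((I-w\otimes w)\nabla\big)=\operatorname{div}(\zeta\nabla)+\partial_\theta^2,$$
where $\theta$ is the polar angle.

The field $v_n$ lifts to the smooth divergence-free field
$$\tilde v_n=\big(v_n,\,-\zeta^{-1}\langle v_n,w\rangle w'\big)$$
on $S^3$. Let $k^n_t$ be the transition density of $\mathcal J_n=\mathcal J+v_n\cdot\nabla$ with respect to $\lambda$.

**Lemma 5.** If $p$ is large enough, then for all $n\ge1$ and $t>0$,
$$|k_t^n-1|\le\epsilon_n(t):=C(1+t^{-3/2})e^{-cn^2t}.$$

*Proof.* Put
$$\|f\|_+=\|f\|_2+\|\sqrt\zeta\,\nabla f\|_2+\|\partial_\theta f\|_2,$$
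and let $\|\cdot\|_-$ be the dual norm. Write $\{\psi,g\}=\psi_\xi g_\eta-\psi_\eta g_\xi$, so that $\mathcal J_n^*=\mathcal J-\{\psi_n,\cdot\}$. For smooth $\alpha,g$ on $\overline{\mathbb D}$ and $M\ge1$,
$$\begin{aligned}
\|\mathcal Jg\|_-&\le C\|\nabla g\|_\infty,\\
\|\{\zeta\alpha,g\}\|_-&\le C\min\big(\|\alpha\|_\infty\|\nabla g\|_\infty,\ \|\alpha\|_{C^1}\|g\|_\infty\big),\\
\|g\cos M\xi\|_-+\|g\cos M\eta\|_-&\le CM^{-1/3}\|g\|_{C^1}.
\end{aligned}\tag{10}$$
The first bound is integration by parts. The second follows from
$$\int f\{\zeta\alpha,g\}=\int\zeta\alpha\{g,f\}=-\int g\{\zeta\alpha,f\}$$
and $\{\zeta,f\}=-2\partial_\theta f$. For the third, cut off the layer $\{\zeta<\delta\}$ at a cost of $C\delta^{1/2}$, integrate by parts elsewhere at a cost of $C(M\delta)^{-1}$, and take $\delta=M^{-2/3}$.

Split $\psi_n=\psi'+\psi''$, where $\psi'=N\zeta\cos N^3\eta$ and $\psi''=N^2\zeta\cos N\xi$. Given a vector field $\phi$ with $\|\phi\|_{C^2}\le1$, put $g'=\phi_1\sin N^3\eta$ and $g''=\phi_2\sin N\xi$. Direct calculation gives
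$$\{\psi',g'\}=N^4\big(\zeta_\xi\phi_1\cos^2N^3\eta+\zeta\,\partial_\xi\phi_1\sin^2N^3\eta\big)+O(N),$$
$$\{\psi'',g''\}=-N^3\big(\zeta_\eta\phi_2\cos^2N\xi+\zeta\,\partial_\eta\phi_2\sin^2N\xi\big)+O(N^2).$$

By (10), the terms $\mathcal Jg'$ and $\{\psi'',g'\}$ are $O(N^3)$ in the norm $\|\cdot\|_-$. The terms $\mathcal Jg''$ and $\{\psi',g''\}$ are $O(N^2)$. The last line of (10) lets us replace $\sin^2$ and $\cos^2$ by $1/2$. Thus $g=-2N^{-4}g'+2N^{-3}g''$ satisfies
$$\|g\|_\infty\le CN^{-3},\qquad\|\mathcal J_n^*g-\operatorname{div}(\zeta\phi)\|_-\le CN^{-1/3}.\tag{11}$$

The space $L^2(\lambda)$ has an orthonormal basis of real Zernike polynomials $e$. If $e$ has degree $j$, then $\mathcal Je=-j(j+2)e$ and $\partial_\theta^2e=-l^2e$ for some $0\le l\le j$. For $j\ge1$ it follows that
$$e=\operatorname{div}(\zeta\phi),\qquad\phi=-\frac{\nabla e}{j(j+2)-l^2}.$$
Take the corresponding $g$. The bounds (11) then hold with an extra factor $\|e\|_{C^3}$. Also, (10) gives $\|\mathcal J_n^*e\|_-\le CN^2\|e\|_{C^1}$.

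Let $f_t=\exp(t\mathcal J_n)f$, where $\int f\,d\lambda=0$ and $\|f\|_2=1$. The energy identity shows that $\|f_t\|_2$ decreases and that $\int_0^\infty\langle-\mathcal Jf_t,f_t\rangle\,dt\le1/2$. The estimates above give
$$\frac d{dt}\big(\langle f_t,g\rangle\langle f_t,e\rangle\big)=\langle f_t,e\rangle^2+O\big(N^{-1/3}\|e\|_{C^3}^2\|f_t\|_+\big).$$
Therefore
$$\int_0^1\langle f_t,e\rangle^2dt\le CN^{-1/3}\|e\|_{C^3}^2.$$

By the Markov and Nikolskii inequalities for polynomials, $\sum_{\deg e\le n}\|e\|_{C^3}^2\le(n+1)^C$. For large $p$, the modes of degree at most $n$ thus contribute at most $1/(2n^2)$ to $\int_0^1\|f_t\|_2^2\,dt$. The energy identity gives the same bound for the remaining modes.

Hence $\|f_{4/n^2}\|_2\le1/2$ for $n\ge2$. Iterating, and using the spectral gap when $n=1$, we obtain $\|f_t\|_2\le2e^{-cn^2t}$.

Finally, Nash's argument [N] on $S^3$ is unaffected by a divergence-free drift. It bounds the $L^1\to L^2$ and $L^2\to L^\infty$ norms of the semigroup by $C(1+t^{-3/4})$, uniformly in $n$. Splitting $t$ into three equal parts proves the lemma. ∎

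### 5.2 The process

On $E=[0,\infty)\times\overline{\mathbb D}^{\mathbb N}$, with coordinates $(r,w_1,w_2,\dots)$, define
$$R_1=r,\qquad s_n=\sqrt{1-|w_n|^2},\qquad R_{n+1}=R_ns_n,\qquad x_n=R_nw_n .$$
Then $|x|^2=r^2-R_\infty^2$, where $R_\infty=\lim R_n$. We identify $H^\circ$ with the subset of $E$ on which every $R_n$ is positive and $R_\infty=0$.

With independent Brownian motions $\beta_n$, consider the triangular system
$$\begin{aligned}
dr&=\sqrt2\,d\beta_0+r^{-1}dt,\\
dw_n&=\sqrt2\,R_n^{-1}(I-w_n\otimes w_n)^{1/2}d\beta_n+R_n^{-2}\big(v_n(w_n)-3w_n\big)dt .
\end{aligned}\tag{12}$$
Its generator is $L=\partial_r^2+r^{-1}\partial_r+\sum_nR_n^{-2}\mathcal J_n$, with $\mathcal J_n$ acting on $w_n$.

The Bessel process $r$ never reaches $0$. Given $\beta_0,\dots,\beta_{n-1}$, the process $w_n$ is the $\mathcal J_n$-diffusion run with the clock $\int_0^tR_n^{-2}$. It never reaches $\partial\mathbb D$, whose preimage in $S^3$ has codimension two. By induction, (12) has a unique global strong solution in $(0,\infty)\times\mathbb D^{\mathbb N}$, and this solution is strong Markov.

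**The equation.** Each map $(R_n,w_n)\mapsto(x_n,R_{n+1})$ is the passage from spherical to Cartesian coordinates in a half-space of $\mathbb R^3$. Hence, in the coordinates $(x_1,\dots,x_m,R_{m+1})$, the second-order part of $L$ is the Euclidean Laplacian. Next,
$$\mathcal J_nw=v_n-3w,\qquad\mathcal J_ns_n=\frac{1-\langle v_n,w_n\rangle}{s_n}-3s_n .$$
Applying these identities to $x_i=rs_1\cdots s_{i-1}w_i$ gives $Lx_i=b_i$. Lévy's characterization now yields the stated equation.

**The tail law.** Fix $m\ge0$, and let $\mathcal G$ be generated by the paths of $\beta_0,\dots,\beta_m$. Let $\tau>0$ be a finite $\mathcal G$-measurable time, and let $\kappa$ be the conditional law of $(w_n(\tau))_{n>m}$ given $\mathcal G$.

On the event that $r\le K$ on $[0,\tau]$, every clock has advanced by at least $\tau/K^2$. Conditioning successively on the levels and using Lemma 5, we obtain on this event
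$$\kappa\le e^{M(\tau/K^2)}\lambda^\infty,\qquad\text{and}\qquad\kappa\ge\tfrac12\lambda^\infty\ \text{ if }\tau\ge K^2t_1.\tag{13}$$
Here $t_1$ is chosen so that $\sum\epsilon_n(t_1)\le1/2$, and
$$M(t):=\sum_n\log(1+\epsilon_n(t))\le6\sum_n\epsilon_n(t)^{1/6}\le C(1+t^{-3/4}).$$
If the tail instead starts independently with law $\lambda^\infty$, the same conditioning gives $\kappa=\lambda^\infty$.

**Norm continuity.** Start in $H^\circ$. Fix $\delta,K>0$ and $0<t_0<T$, and let $T_K$ be the first time that $r\ge K$. Since $\int\zeta\,d\lambda=1/2$, (13) gives, uniformly for $t\ge t_0$,
$$\mathbb P\big(R_{m+1}^2(t)\ge\delta/2,\ t<T_K\big)\le C2^{-m}.$$

Let $0\le\chi\le1$ be smooth, with $\chi=0$ on $[0,\delta/2]$ and $\chi=1$ on $[\delta,\infty)$. We have $R_{m+1}^2=r^2-\sum_{i\le m}|x_i|^2$. Because the $v_n$ have polynomial size, $|\langle x_i,b_i\rangle|\le Ci^C$. Therefore
$$|L\chi(R_{m+1}^2)|\le Cm^C\,1_{\{R_{m+1}^2\ge\delta/2\}} .$$
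By Dynkin's formula, the probability that $R_{m+1}^2(t)\ge\delta$ for some $t\in[t_0,T]$ with $t<T_K$ is at most $Cm^C2^{-m}$.

Letting $m\to\infty$ shows that almost surely $R_\infty(t)=0$ for all $t$. So $X$ stays in $H^\circ$. Its coordinates and its norm $r$ are continuous, so $X$ is norm-continuous.

The process $(X_1,\dots,X_m,R_{m+1})$ is an elliptic diffusion on $\mathbb R^{2m}\times(0,\infty)$, so at positive times it charges every nonempty open set. Every Hilbert ball contains the preimage of such a set for some $m$. This proves full support.

### 5.3 The Harnack inequality

The function $\Phi=r^2-2\langle x,o\rangle+|o|^2$ is continuous on $E$ and equals $|x-o|^2$ on $H^\circ$. Since $\Phi\ge(r-|o|)^2$, its sublevel sets are compact. Fix $\varrho'<\varrho''<\varrho$ and put $U=\{\Phi<\varrho''^2\}$.

**Local claim.** Every point of $U$ has a neighbourhood $\mathcal N$ in $E$ and a constant $C$, independent of $h$, such that $h(x)\le Ch(y)$ for $x,y\in\mathcal N\cap H^\circ$.

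As in the constant-coefficient theory [Ben], we reduce to finitely many variables. Fix a point of $U$, and set $R_0=1$. We can choose $m\ge0$ with $R_m>0$ at this point, and a neighbourhood $O$ of its projection $z^0=(r,w_1,\dots,w_m)$, such that the whole cylinder over $O$ lies in $U$. If every $R_n$ is positive, this follows from the definition of the product topology. Otherwise take $m$ with $R_m>0=R_{m+1}$. Then $\Phi$ is constant on the compact fibre over $z^0$, and the tube lemma applies.

Shrink $O$ so that on it $R_m$ is bounded below and $r\le K$. Choose connected relatively open sets
$$z^0\in O_1\Subset O_2\Subset O_3\Subset O.$$
In $O$, the process $Z=(r,w_1,\dots,w_m)$ is the projection of the diffusion on $\mathbb R^2\times(S^3)^m$ with generator
$$\Delta_{\mathbb R^2}+\sum_{n\le m}R_n^{-2}(\Delta_{S^3}+\tilde v_n\cdot\nabla).$$
This operator is smooth and uniformly elliptic over $O$, and the preimages of the $O_j$ are connected.

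For $z\in O$ with $R_{m+1}>0$, put $\bar h(z)=\int h(z,w)\,\lambda^\infty(dw)\in[0,\infty]$. Since the tail law $\lambda^\infty$ is preserved, $\bar h(z)=\mathbb E_z\bar h(Z_{\tau_{O_3}})$ for such $z\in O_3$. After lifting, the right side is an increasing limit of bounded classical solutions. The finite-dimensional Harnack inequality therefore gives an $\alpha\in[0,\infty]$ such that $\alpha\le\bar h\le C\alpha$ at all such $z\in\overline{O_2}$.

Let $\tau$ be the exit time of $Z$ from $O_2$. For $x=(z,w)\in H^\circ$ with $z\in O_1$, harmonicity and (13) give
$$\tfrac12\alpha\,\mathbb P_z(\tau\ge K^2t_1)\le h(x)\le C\alpha\,\mathbb E_ze^{M(\tau/K^2)} .$$
Standard estimates for the lifted diffusion give, uniformly for $z\in O_1$,
$$\mathbb P_z(\tau\ge K^2t_1)\ge c,\qquad\mathbb P_z(\tau\le t)\le Ce^{-c/t}.$$
Since $M(t)\le C(1+t^{-3/4})$, we conclude that $c\alpha\le h(x)\le C\alpha$. This proves the claim.

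The set $B(o,\varrho')\cap H^\circ$ is path connected. Indeed, join $x$ and $y$ by segments to a point of the ball outside the linear span of $x$, $y$ and the finitely supported vectors. The inclusion $H^\circ\to E$ is continuous. By the claim, the values of $h$ at any two given points of this set are therefore comparable, with a constant independent of $h$.

Finally, finitely many neighbourhoods $\mathcal N$ cover the compact set $\{\Phi\le\varrho'^2\}$. Choose a point of $B(o,\varrho')\cap H^\circ$ in each one that meets this set. Comparing through these finitely many points gives a uniform constant. ∎

## 6. Proof of Theorem D

The transition density with respect to $\mu$ is Mehler's product $k_t(x,z)=\prod_nk_t^{(n)}(x_n,z_n)$. With $\rho=e^{-a_nt}$,
$$k_t^{(n)}(\xi,\eta)=(1-\rho^2)^{-1/2}\exp\Big(a_n\frac{2\rho\xi\eta-\rho^2(\xi^2+\eta^2)}{1-\rho^2}\Big).$$
Let $\mu_N=f_N\mu$ be the translate of $\mu$ by $a_Ne_N$, where $e_N$ is the $N$th basis vector. Then
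$$\|P_1f_N\|_2^2=\exp(2a_N^3e^{-2a_N})\to1.$$

**Lemma 6.** Let $K\subset G$ be a Harnack pair with $\mu(K)>0$ and $\mu(G)<1$. Then

(a) $\liminf_N\mu_N(G)>0$;

(b) $\mu_N(K)\,\mu_N(G^c)\to0$.

*Proof.* Let $P_t'$ be the semigroup of the process killed at rate $1_{G^c}$. The Poincaré inequality and $\mu(G^c)>0$ give $\|P_t'\|_{2\to2}\le e^{-ct}$.

For bounded $f\ge0$ vanishing on $G$, put $h=\int_0^\infty P_t'f\,dt$. Then $h\le\|f\|_\infty$, and $h(X_{t\wedge\tau_G})$ is a martingale. Moreover,
$$h=\int_0^\infty e^{-t}P_t(f+1_Gh)\,dt,$$
so $h$ is continuous by the strong Feller property [BG, §3].

Since $e^{-t}P_tf\le P_t'f\le P_tf$, the Harnack inequality gives, for $x\in K$,
$$\int_0^1P_tf(x)\,dt\le e\,h(x)\le C\int h\,d\mu\le C\|P_1f\|_2.\tag{14}$$
For the last step, split the integral defining $h$ at $t=1$. By monotone convergence, the outer inequality holds for every Borel $f\ge0$ vanishing on $G$.

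(a) Suppose $\mu_N(G)\to0$ along a subsequence. Let $\psi(z_1,z_2)\ge0$ be bounded, fix $x\in K$, and apply (14) to $f=\psi f_N1_{G^c}$ with $N>2$. We have
$$P_tf(x)=\int k_t(x,z+a_Ne_N)\,\psi(z)\,1_{G^c}(z+a_Ne_N)\,\mu(dz).$$
For fixed $t>0$, the integrand converges in measure to $k_t(x,z)\psi(z)$. Also $\|P_1f\|_2\le\|P_1\psi\|_2\|P_1f_N\|_2$. Fatou's lemma gives
$$\int_0^1P_t\psi(x)\,dt\le C\|P_1\psi\|_2 .$$
Let $\psi$ run through an approximate identity at $(x_1,x_2)$. The right side stays bounded. The left side diverges, because $k_t^{(1)}(x_1,x_1)k_t^{(2)}(x_2,x_2)\ge c/t$. This is a contradiction.

(b) Let $1/(2a_N)\le t\le1/a_N$. Under $\mu\otimes\mu$, each finite partial product $k$ of $k_t$ satisfies
$$\mathbb E k=1,\qquad\mathbb E\log k\ge-\sum_n\frac1{e^{2a_nt}-1}\ge-\frac Ct .$$
By Fatou's lemma, $\mathbb E\log_-k_t\le Ca_N$. So $\log k_t\ge-a_N^2$ with probability $1-o(1)$.

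Translating both arguments by $a_Ne_N$ adds to $\log k_t(x,z)$ the quantity
$$\frac{2\rho}{1+\rho}\,a_N^2\,(a_N+x_N+z_N),\qquad\rho=e^{-a_Nt}\ge e^{-1}.$$
This exceeds $a_N^3/4$ with probability $1-o(1)$. Hence $k_t\ge e^{a_N^2}$ with $\mu_N\otimes\mu_N$-probability $1-o(1)$, uniformly for $t$ in the stated range.

Apply (14) to $f=f_N1_{G^c}$, and integrate over $K$ against $\mu_N$. This gives
$$\frac{e^{a_N^2}}{2a_N}\big(\mu_N(K)\mu_N(G^c)-o(1)\big)\le C,$$
which proves (b). ∎

*Proof of Theorem D.* Suppose two distinct points have the stated properties. Choose disjoint small balls $B_1$ and $B'$ around them, and a ball $B_2$ concentric with $B_1$ such that $B_2\subset B_1$ is a Harnack pair. All three balls have measure strictly between $0$ and $1$.

Both $B_2$ and $B'$ are outer sets of Harnack pairs whose inner sets have positive measure. By Lemma 6(a),
$$\liminf\mu_N(B_2)>0,\qquad\liminf\mu_N(B_1^c)\ge\liminf\mu_N(B')>0 .$$
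This contradicts Lemma 6(b) for the pair $B_2\subset B_1$. ∎
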